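# Finite type orbit accumulation points in complex surfaces, without pseudoconvexity or analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Kobayashi hyperbolic domain in an arbitrary complex surface, and let an automorphism orbit accumulate at a $C^m$ boundary point of type $m$. We prove that $D$ is biholomorphic to the homogeneous model of $\partial D$ at that point, and we determine exactly which models occur. No pseudoconvexity, real analyticity or ambient completeness is assumed. If the model polynomial has nonnegative mean, hyperbolicity need not be assumed either.

## 1. Introduction

For a real polynomial $P$ in $z,\bar z$ put
$$M_P=\{(z,w)\in\mathbb C^2:\operatorname{Re}w+P(z)<0\}.$$
Call $P$ *reduced* if $P\ne0$ and $P$ contains only monomials $z^j\bar z^k$ with $j,k\ge1$.

Let $D$ be a domain in a complex surface $X$. We say that $p_\infty\in\partial D$ is a *$C^m$ point of type $m$ with model $H$* if, in a holomorphic chart $U$ centred at $p_\infty$,
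$$D\cap U=\{r<0\},\qquad r=\operatorname{Re}w+h(z,\operatorname{Im}w),\qquad h(z,0)=H(z)+o(|z|^m).$$
Here $h\in C^m$, $dh(0)=0$, and $H$ is reduced and homogeneous of degree $m$. Every $C^\infty$ point of finite type has this form. It is standard that $m$ is a local biholomorphic invariant, and that so is $H$ up to $H\mapsto\lambda H(az)$, with $\lambda>0$ and $a\neq0$.

Let $\langle H\rangle$ be the mean of $H$ on the unit circle. Call $H$ *admissible* if there is no $c\in\mathbb C$ with $H+\operatorname{Re}(cz^m)\le0$ on $\mathbb C$. This holds whenever $\langle H\rangle\ge0$.

### Known results

Suppose that an orbit of $\operatorname{Aut}(D)$ accumulates at $p_\infty$.

* If $p_\infty$ is strongly pseudoconvex, then $D$ is the ball (Wong [Wo], Rosay [Ro], Gaussier–Kim–Krantz [GKK]).
* If $\partial D$ is $C^\infty$, pseudoconvex and of finite type near $p_\infty$, then $D\simeq M_{H'}$ for some homogeneous subharmonic $H'$ (Berteloot [Be] for $X=\mathbb C^2$, Seshadri–Verma [SV] in general). The relation between $H'$ and $H$ is studied by Ninh and Mai [NM].
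* Without pseudoconvexity, the best local results I know are Verma's [V1, V2]. He assumes that $\partial D$ is *real analytic* and of finite type near $p_\infty$, and that $\overline D$ lies in a *complete hyperbolic* domain of $X$. He obtains six families of models. Two of them, $M_{P_1(\operatorname{Re}z)}$ and $M_{P_2(|z|^2)}$ with two-dimensional automorphism group, are given by nonhomogeneous polynomials.
* A bounded domain in $\mathbb C^2$ with noncompact group is equivalent to $E_n=\{|w|^2+|z|^{2n}<1\}$ if its boundary is either smooth, pseudoconvex and of finite type (Bedford–Pinchuk [BP1, BP2], also Bell–Catlin), or real analytic (Bedford–Pinchuk [BP3]).

### New results

**Theorem A.** *Let $D$ be a domain in any complex surface, and let $p_\infty\in\partial D$ be a $C^m$ point of type $m$ with model $H$. Suppose that $\varphi_j(p)\to p_\infty$ for some $p\in D$ and $\varphi_j\in\operatorname{Aut}(D)$. Assume that $D$ is Kobayashi hyperbolic, or that $\langle H\rangle\ge0$. Then $H$ is admissible and $D$ is biholomorphic to $M_H$.*

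*Conversely, for every admissible $H$, the domain $M_H$ is hyperbolic and has an orbit accumulating at $0$.*

The condition $\langle H\rangle\ge0$ holds if $\partial D$ is pseudoconvex near $p_\infty$, and also if $m$ is odd. When $\langle H\rangle<0$, hyperbolicity cannot simply be dropped: $\mathbb P^2\setminus\overline{\mathbb B^2}$ is homogeneous and contains projective lines.

**Corollary B.** *In Theorem A, exactly one of the following holds.*

1. *$D\simeq\mathbb B^2$, $m=2$, and $\dim\operatorname{Aut}(D)=8$.*
2. *$D\simeq E_{m/2}$, $m\ge4$, and $\dim\operatorname{Aut}(D)=4$.*
3. *$D\simeq M_{(\operatorname{Re}z)^m}$, $m\ge3$, and $\dim\operatorname{Aut}(D)=3$.*
4. *The identity component of $\operatorname{Aut}(D)$ is two-dimensional and nonabelian.*

*In particular, Verma's two nonhomogeneous alternatives never occur.*

**Corollary C.** *Let $D\Subset X$ be a hyperbolic domain, for example a bounded domain in $\mathbb C^2$, with $C^\infty$ boundary of finite type. If $\operatorname{Aut}(D)$ is noncompact, then $D\simeq E_n$ for some $n\ge1$.*

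Thus Theorem A removes both real analyticity and ambient completeness from [V2], and it identifies the model. It also covers domains excluded by the results above, such as the pseudoconcave side of the Kohn–Nirenberg hypersurface, $H=-|z|^8-\frac{15}7|z|^2\operatorname{Re}z^6$. This $H$ is admissible because a nonnegative trigonometric polynomial of mean $1$ has cosine coefficients at most $2$.

We use Pinchuk's scaling method, as in [BP1, Be]. The main difficulty is that neither the scaled automorphisms nor their inverses are known in advance to form normal families. This is overcome in §4. The usual boundary analysis of a parabolic vector field is replaced by the interior argument of §7.

### Standard facts

We write $k_N$, $K_N$ and $B_N(x,R)$ for the Kobayashi pseudodistance, pseudometric and balls of a connected complex manifold $N$.

* **Hyperbolicity** [Ko]. The pseudodistance $k_N$ is the integrated form of $K_N$. The manifold $N$ is hyperbolic if and only if $K_N$ is locally bounded below by a Hermitian norm. In that case $k_N$ induces the topology, and $\operatorname{Aut}(N)$ is a Lie group acting properly. Its Lie algebra consists of the complete holomorphic vector fields.
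* **Hurwitz's theorem.** On a connected manifold, a limit of equidimensional injective holomorphic maps is either injective or has identically zero Jacobian. In the first case the inverses converge on the image.
* **Thullen domains** [T1]. The domains $M_{|z|^{2n}}\simeq E_n$ are pairwise inequivalent. For $n\ge2$ the automorphism group has dimension $4$ and preserves $\{z=0\}$.
* **Thullen's extension theorem** [T2]. Let $C$ be a closed analytic curve in $\mathbb C^2\setminus\{z=0\}$. If $\overline C$ omits a point of $\{z=0\}$, then $\overline C$ is analytic in $\mathbb C^2$.

Finally, pass to normal coordinates [BER, §4.2] for the hypersurface defined by the Taylor polynomial of $h$. We may then assume throughout that
$$h(z,s)=\sum_{k=2}^m a_k(z,s)+o\big((|z|+|s|)^m\big).\tag{1.1}$$
Each $a_k$ is a polynomial, homogeneous of degree $k$ in $z,\bar z$, without harmonic terms. Moreover $a_m=H$, and $a_k(z,0)=0$ for $k<m$.

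## 2. Models and blow-ups

A map $(z,w)\mapsto(az+b,\lambda w+q(z))$, with $a\neq0$, $\lambda>0$ and $q$ a polynomial, is called *triangular*. Write $P\sim Q$ if such a map takes $M_P$ onto $M_Q$. Equivalently, $Q(az+b)-\lambda P(z)$ is harmonic for some $a,b,\lambda$. A nonharmonic $P$ is *conical* if it is equivalent to a homogeneous polynomial, and *circular* if $P\sim|z|^{2n}$ for some $n$.

Let $P^{\rm top}$ be the top degree part of $P$, and $\|P\|$ the largest modulus of its coefficients. Let $\mathcal P$ be the compact set of reduced $P$ with $\deg P\le m$ and $\|P\|=1$. Put $y_*=(0,-1)$. When a degree $d$ is understood, put
$$\Lambda_t(z,w)=(t^{1/d}z,tw),\qquad \nu(z,w)=\max(|z|^d,|w|).$$

For $y=(z_0,w_0)\in M_P$ let $\delta=\delta_P(y)=-\operatorname{Re}w_0-P(z_0)$. Write
$$P(z_0+z)=P(z_0)+\operatorname{Re}q(z)+P^{z_0}(z),$$
with $q(0)=0$ and $P^{z_0}$ reduced. Define $\tau=\tau(y)>0$ by $\|P^{z_0}(\tau\,\cdot)\|=\delta$, and set
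$$P_y=\delta^{-1}P^{z_0}(\tau\,\cdot),\qquad S_y(z,w)=\big(z_0+\tau z,\ w_0+\delta+\delta w-q(\tau z)\big).$$
Then $S_y:M_{P_y}\to M_P$ is triangular, $S_y(y_*)=y$, and $\delta_P\circ S_y=\delta_P(y)\,\delta_{P_y}$.

**Lemma 2.1.** *Let $P$ be reduced of degree $d$. Suppose that $y_j=(z_j,w_j)\in M_P$ and $P_{y_j}\to Q$ with $\deg Q=d$. Put $\delta_j=\delta_P(y_j)$. Then $\tau(y_j)^d\asymp\delta_j$, and*
$$|\partial^k\bar\partial^lP(z_j)|\lesssim\delta_j^{1-(k+l)/d}\qquad(k,l\ge1).\tag{2.1}$$
*Moreover:*

(a) *If $\delta_j\to0$, then $P$ is conical.*

(b) *If $\delta_j$ is bounded and $Q$ is conical, then $P$ is conical.*

(c) *If $\delta_j\to\infty$ and $P^{\rm top}=c|z|^d$ with $d\ge4$, then $Q$ is conical.*

*Proof.* The first two assertions follow by comparing coefficients.

Put $R=\Delta P=R_n+\dots+R_0$, where $n=d-2$. We may assume $n\geq1$. In cases (a) and (b), after passing to a subsequence, some translates $R(\cdot+v_j)$ converge to $R_n$. It suffices to show that $R$ is a translate of $R_n$.

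In degree $n-1$ we have $R_{n-1}+\partial_{v_j}R_n\to0$, where $\partial_v$ is the real directional derivative. The linear map $v\mapsto\partial_vR_n$ has closed range, so after a translation $R_{n-1}=0$. If this map is injective, then $v_j\to0$ and $R=R_n$.

Otherwise, after a rotation, $R_n=c(\operatorname{Re}z)^n$ and $\operatorname{Re}v_j\to0$. If $R$ is independent of $\operatorname{Im}z$, then again $R=R_n$. If not, let $R_l$ be the highest part depending on $\operatorname{Im}z$. The part of $R(\cdot+v_j)$ of degree $l-1$ is $(\operatorname{Im}v_j)\,\partial R_l/\partial(\operatorname{Im}z)+O(1)$. So $v_j$ is bounded, and we pass to a limit.

In case (c), estimate (2.1) with $k+l=d-1$ gives $z_j=O(\tau(y_j))$. Hence $Q=c'|z+b|^d$ modulo harmonic terms. ∎

**Definition.** A *blow-up* of a connected complex surface $N$, with limit $P$, is a sequence of injective holomorphic maps $\beta_j:D_j\to N$, with $D_j\subset\mathbb C^2$ open, satisfying the following. For each compact $K\subset\mathbb C^2$ and all large $j$:

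* $K\subset D_j$ if $K\subset M_P$;
* $K\cap D_j=\emptyset$ if $K\cap\overline{M_P}=\emptyset$;
* $\beta_j(K\cap D_j)$ is closed in $N$.

Here $P$ is reduced, of degree at most $m$.

If $y\in M_P$, then $\beta_j\circ S_y$ is a blow-up with limit $P_y$. Slightly shrinking the discs of a Kobayashi chain shows that
$$\limsup_j k_N(\beta_j(a),\beta_j(b))\le k_{M_P}(a,b).\tag{2.2}$$
The functions $k_N(\beta_j(\cdot),\beta_j(\cdot))$ are eventually equicontinuous on compact subsets of $M_P\times M_P$.

**Scaling at $p_\infty$.** For $t_j\to0$, the maps $\Lambda_{t_j}$ (with $d=m$) form a blow-up of $D$ with limit $H$.

Given $x_j\to p_\infty$ in $D$, we also use the standard scaling along $x_j$. Put $\delta_j=-r(x_j)$ and $\xi_j=x_j+(0,\delta_j)\in\partial D$. Removing pure terms from the Taylor expansion at $\xi_j$ gives maps
$$\Psi_j(z,w)=\xi_j+(z,c_jw+q_j(z)),$$
with $c_j\to1$, $\deg q_j\le m$, $q_j(0)=0$ and $q_j\to0$. They satisfy, uniformly in $j$,
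$$r\circ\Psi_j=\operatorname{Re}w+P_j(z)+o(|z|^m+|w|),$$
where $P_j$ is reduced, $\deg P_j\le m$ and $P_j\to H$.

Choose $\tau_j$ with $\|P_j(\tau_j\cdot)\|=\delta_j$, so that $\tau_j^m=O(\delta_j)$. Put $\beta_j(z,w)=\Psi_j(\tau_jz,\delta_jw)$. Along a subsequence,
$$\delta_j^{-1}r\circ\beta_j\to\operatorname{Re}w+P(z)\ \text{ locally uniformly},\qquad P\in\mathcal P,\qquad\beta_j^{-1}(x_j)\to y_*.\tag{2.3}$$
Thus the $\beta_j$, restricted to $\beta_j^{-1}(D\cap U)$, form a blow-up of $D$.

## 3. Two hyperbolicity lemmas

The first proof uses the maximum-point idea of Wiman–Valiron theory.

**Lemma 3.1.** *Let $H$ be admissible of degree $d$. There is a constant $C$ such that every holomorphic map $f$ of the unit disc into $M_H$ satisfies $\nu(f(\zeta))\le C\nu(f(0))$ for $|\zeta|\le1/e$. In particular, $M_H$ is hyperbolic.*

*Proof.* Otherwise, after dilations, there are discs $f_j$, holomorphic near the closed unit disc, with $\nu(f_j(0))\le1$ and $M_j:=\mu_j(-1)\to\infty$. Here
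$$\mu_j(x)=\log\max_{|\zeta|=e^x}\nu(f_j(\zeta)).$$
Apply the Schwarz lemma to $z^d\circ f_j$ and $w\circ f_j$. It gives
$$\mu_j(x)\le M_j+x+1+\log3\qquad(-1-M_j\le x\le-1).$$
Put $L_j=\sqrt{M_j}$, and let $x_j$ maximize $\mu_j(x)+L_j\log|x|$ on $[-1-M_j,0)$. Comparison with $x=-1$ shows that $x_j>-1-M_j/2$ for large $j$.

Choose $\zeta_j$ realizing $\mu_j(x_j)$, and put
$$g_j(\xi)=\Lambda^{-1}_{\exp\mu_j(x_j)}\,f_j\big(\zeta_je^{|x_j|\xi/L_j}\big),\qquad|\operatorname{Re}\xi|<L_j/4.$$
Then $\nu(g_j(0))=1$, and maximality gives $\nu(g_j(\xi))\le(1-\operatorname{Re}\xi/L_j)^{-L_j}$.

A subsequence converges to an entire curve $g$ in $\overline{M_H}$ with $\nu(g(\xi))\le e^{\operatorname{Re}\xi}$ and $\nu(g(0))=1$. By Liouville's theorem, $g=(ae^{\xi/d},be^\xi)$ with $(a,b)\ne0$. The case $a=0$ is impossible, since $\operatorname{Re}(be^\xi)$ then takes positive values. Hence $H+\operatorname{Re}(ba^{-d}z^d)\le0$, a contradiction.

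Hyperbolicity follows from Cauchy's estimates. ∎

**Lemma 3.2 (localization).** *Let $\beta_j$ be a blow-up of any $N$, with limit $P$ satisfying $\langle P^{\rm top}\rangle\ge0$. For every compact $K\subset\mathbb C^2$ and $R>0$ there are $c>0$ and a compact $K'\subset\mathbb C^2$ such that, for large $j$ and all $y\in K\cap D_j$,*
$$K_N(\beta_j(y),\beta_j'(y)v)\ge c|v|,\qquad B_N(\beta_j(y),R)\subset\beta_j(K'\cap D_j).$$

*Proof.* Write $G=P^{\rm top}$. We first find a disc $\omega\ni0$ for which the Poisson integral of $G|_{\partial\omega}$ is positive at $0$.

If $\langle G\rangle>0$, take the unit disc. If $\langle G\rangle=0$, consider its images under $\zeta\mapsto\zeta/(1+\frac12e^{i\theta}\zeta)$. The Poisson integral of $z^k\bar z^l$ at $0$ is then
$$e^{i(l-k)\theta}\sum_{n\ge k,l}\binom{-k}{n-k}\binom{-l}{n-l}2^{k+l-2n}.$$
All terms of the sum have the same sign. So the Poisson integral of $G$ is a nonzero trigonometric polynomial in $\theta$ of mean zero, and it is positive for some $\theta$.

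Choose a polynomial $q$ with $\operatorname{Re}q=-G$ on $\partial\omega$ and $u_0:=-q(0)>0$. Use the coordinates $(z,u)$, where $u=w-q(z)$. For large real $u_1$ put $\varrho=u_1-u_0/2$ and $\Pi=\overline\omega\times\{|u-u_1|\le\varrho\}$. The origin of $\mathbb C^2$ is interior to $\Pi$, and the compact set
$$E=\big(\partial\omega\times\{|u-u_1|\le\varrho\}\big)\cup\big(\overline\omega\times\{|u-u_1|\le1\}\big)$$
misses $\overline{M_G}$. Put
$$\psi=\log\frac{\varrho}{|u-u_1|}+\eta\,(|z|^2+|w|^2-C).$$
Choose $C$ so that the bracket is negative on $\Pi$. Then choose $\eta>0$ so small that $\psi>0$ on some ball $\{|y|\le2\rho\}\subset\Pi\setminus E$.

For $t\ge t_0$ and $j\ge j(t)$, the set $D'=\Lambda_t^{-1}D_j$ misses $E$. Identify $D'$ with its image in $N$. Define $\tilde\psi=\max(\psi,0)$ on the closed subset $\Pi\cap D'$ of $N$, and $\tilde\psi=0$ elsewhere. Since $\psi<0$ on $\partial\Pi\cap D'$, the function $\tilde\psi$ is plurisubharmonic on $N$. Also $0\le\tilde\psi\le\log\varrho$.

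We now use Sibony's argument [Si]. Take a smooth nondecreasing $\vartheta$ with $\vartheta(x)=x$ for $x\le\frac12$ and $\vartheta=1$ for $x\ge1$. For $y_0\in D'$ with $|y_0|\le\rho$, put
$$V=\vartheta(|y-y_0|^2/\rho^2)\,e^{A(\tilde\psi-\log\varrho)},$$
extending the first factor by $1$. For a large $A$ depending only on $\rho$ and $\eta$, the function $\log V$ is plurisubharmonic on $N$, and $V\le1$. If $f$ is a disc in $N$ with $f(0)=y_0$, the maximum principle gives $V(f(\zeta))\le|\zeta|^2$. Hence $|f'(0)|^2\le\rho^2\varrho^A$.

So $K_N\ge c_0|v|$ on $D'\cap\{|y|\le\rho\}$, with $c_0$ independent of $t$ and $j$. Taking $t$ large proves the first assertion.

It also follows that, for large $t$ and $j\geq j(t)$, a curve crossing $\beta_j(\{t\le\nu\le2t\}\cap D_j)$ has length at least a fixed $c_1>0$. By the closedness condition, a curve can leave $\beta_j(\{\nu\le t\}\cap D_j)$ only through $\{\nu=t\}$. Using more than $R/c_1$ consecutive shells proves the second assertion. ∎

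## 4. Nondegeneracy of scaling

In this section $N$ is a hyperbolic surface.

An *$\varepsilon$-chart at $x\in N$* is a holomorphic map $\chi:B_N(x,\varepsilon)\to\mathbb B^2$ such that $B_N(x,\varepsilon)\Subset N$ and
$$|\chi(a)-\chi(b)|\ge\varepsilon\,k_N(a,b).$$
It restricts to an $\varepsilon/2$-chart at every point of $B_N(x,\varepsilon/2)$.

The map $\chi$ is injective, hence open. It sends $\partial B_N(x,\varepsilon/2)$ outside the open Euclidean ball of radius $\varepsilon^2/2$ about $\chi(x)$. So its image contains that ball, and
$$K_N(x,v)\le2\varepsilon^{-2}|\chi'(x)v|.\tag{4.1}$$

We need one elementary fact:
$$k_W\equiv0\quad\text{for }W=\{\operatorname{Re}w<\psi(z)\},\tag{4.2}$$
where $\psi=c|z|^d$ or $\psi=c(\operatorname{Re}z)^d$, with $c>0$ and $d\geq 2$ even. Indeed, let $(z_0,w_0)\in W$ and $b=2\psi_z(z_0)$. By convexity and superlinear growth in $\operatorname{Re}z$, the line $w=w_0+(b+t)(z-z_0)$ lies in $W$ for small real $t$, and so do its small translates. Two different slopes show that $k_W$ vanishes locally, hence identically.

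**Proposition 4.1.** *For each $\varepsilon>0$ there is $c>0$ with the following property. For every blow-up $\beta_j$ of $N$ with limit in $\mathcal P$, and all $\varepsilon$-charts $\chi_j$ at $\beta_j(y_*)$,*
$$\liminf_j|\det(\chi_j\circ\beta_j)'(y_*)|\ge c.$$

*Proof.* Call $P\in\mathcal P$ *$\varepsilon$-bad* if there are such data with limit $P$ and determinants tending to $0$. Suppose we have a sequence of blow-ups whose limits converge to $P$. Then a sufficiently fast diagonal sequence is a blow-up with limit $P$. It follows that the $\varepsilon$-bad polynomials form a closed set, and that it suffices to show there are none.

Suppose that some polynomial is bad for some $\varepsilon$. Among all such, choose $P$ of least degree $d$, with data $\varepsilon,\beta_j,\chi_j$. By Lemma 3.2 and (4.1),
$$\langle P^{\rm top}\rangle<0.\tag{4.3}$$

Pass to a subsequence along which $k_N(\beta_j(y),\beta_j(y_*))\to\sigma(y)$ locally uniformly on $M_P$. We may also assume that $\chi_j\circ\beta_j\to g$ locally uniformly on $V=\{\sigma<\varepsilon\}$. Then $|g|\le1$, and
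$$|\sigma(a)-\sigma(b)|\le k_{M_P}(a,b)\ \text{ on }M_P,\qquad\varepsilon|\sigma(a)-\sigma(b)|\le|g(a)-g(b)|\ \text{ on }V.\tag{4.4}$$

*Step 1: $d\ge3$.* Otherwise $P=-|z|^2$, and $\sigma\equiv0$ by (4.2). Choose $R$ so large that the closed unit disc has Kobayashi diameter less than $\varepsilon/2$ in $\{|z|<R\}$.

Let $c_j$ be the least real $c\ge-1$ for which $\{|z|\le R\}\times\{c\}\not\subset D_j$. Choose $(z_j,c_j)\notin D_j$ with $|z_j|\le R$. Then $c_j\to0$ and $z_j\to0$.

Fix a large $j$ and let $c\uparrow c_j$. The points $\beta_j(z_j,c)$ are within $\varepsilon/2$ of $\beta_j(1,c)$. They therefore lie in the relatively compact ball $B_N(\beta_j(y_*),\varepsilon)$, and so they cluster in $N$. The closedness condition forces $(z_j,c_j)\in D_j$, a contradiction.

*Step 2: the fibres of $g$.* Let $\sigma(a)<\varepsilon/2$. By (4.4), $\sigma$ is constant on $Z_a=g^{-1}(g(a))$. Hence $Z_a$ is a *closed* analytic subset of $M_P$.

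At any nonisolated point $y$ of $Z_a$ we have $\det g'(y)=0$. The blow-up $\beta_j\circ S_y$ then shows that $P_y$ is $\varepsilon/2$-bad. By minimality, every limit of such polynomials $P_y$ has degree $d$.

If $y$ tends to a boundary point of $M_P$ where $\Delta P\ne0$, then $P_y\to\pm|z|^2$. So the nonisolated points of $Z_a$ cannot accumulate at such a point. In particular $Z_a\neq M_P$, and $Z_a$ has no interior. Consequently:

$(\dagger)$ *No domain $W\subset M_P$ with $k_W\equiv0$ meets $\{\sigma<\varepsilon/2\}$.*

Indeed, $\sigma$ would be constant on $W$, and then so would the bounded map $g$.

By Hurwitz's theorem, $\det g'\equiv0$ near $y_*$. So no point near $y_*$ is isolated in its fibre. Choose such a point $a$, with $\sigma(a)<\varepsilon/2$ and $\Delta P\neq0$ at its $z$-coordinate. Let $C$ be an irreducible component of $Z_a$ through $a$.

The curve $C$ is not contained in a line $z=\text{const}$. Otherwise it would be a whole half-plane, and would reach a boundary point with $\Delta P\ne0$. Write $\delta=\delta_P$. By (2.1),
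$$|\partial^k\bar\partial^lP(z)|\lesssim\delta^{1-(k+l)/d}\quad\text{on }C\qquad(k,l\ge1).\tag{4.5}$$

The vertical discs through points of $C$ fill a set with interior, whereas $Z_a$ has none. Hence, for some $n\ge1$, some component $f$ of $\partial_w^ng|_C$ is not identically zero. By (4.4), the vertical disc of radius $c(\varepsilon)\delta(y)$ about any $y\in C$ lies in $V$. Cauchy's estimate gives
$$|f|\lesssim\delta^{-n}\quad\text{on }C.\tag{4.6}$$
We now show that $f\equiv0$, which is the desired contradiction.

*Step 3: the case $\inf_C\delta>0$.* Then $C$ is closed in $\mathbb C^2$ and $f$ is bounded. Fix $\eta>0$ and let $S=\{|f|\ge\eta\}\subset C$. By (4.6), $\delta$ is bounded on $S$.

Some real derivative of $\Delta P$ of order $d-3$ is a nonconstant affine function. So by (4.5), after a rotation, $|\operatorname{Re}z|\le A$ on $S$. On $S\cap\{|\operatorname{Im}z|\le Y\}$ the function $\operatorname{Re}w$ is bounded too. Hence the subharmonic function
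$$|f|+\epsilon_1\operatorname{Re}z^2+\epsilon_2\operatorname{Re}w^2\qquad(\epsilon_1,\epsilon_2>0)$$
tends to $-\infty$ at infinity on that set. Apply the maximum principle and let $\epsilon_2\to0$. On that set we obtain
$$|f|+\epsilon_1\operatorname{Re}z^2\le\max\big(\eta+\epsilon_1A^2,\ \sup|f|+\epsilon_1(A^2-Y^2)\big).$$
Letting $Y\to\infty$ and then $\epsilon_1\to0$ gives $|f|\le\eta$. Thus $f\equiv0$.

*Step 4: the case $\inf_C\delta=0$.* By Lemma 2.1(a), after a triangular change we may assume that $P$ is reduced and homogeneous.

Suppose that $\Delta P$ is a multiple of a power of a real linear form. Then (4.3) gives $P\sim-(\operatorname{Re}z)^d$ with $d$ even, which contradicts (4.2) and $(\dagger)$.

So the derivatives of $\Delta P$ of order $d-3$, which are real linear forms, have no common zero $v\ne0$. (Such a zero would give $\partial_v\Delta P=0$.) By (4.5),
$$\delta\ge c|z|^d\quad\text{and hence}\quad|\operatorname{Re}w|\lesssim\delta\qquad\text{on }C.\tag{4.7}$$
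Thus $\overline C\setminus C\subset\{z=0,\operatorname{Re}w=0\}$. Since $(0,1)\notin\overline C$, Thullen's theorem shows that $\overline C$ is analytic in $\mathbb C^2$.

Suppose that $\overline C\ne C$. After an imaginary translation in $w$, we have $0\in\overline C$. Parametrize a branch at $0$ as $(t^k,w(t))$. On this branch $\operatorname{Re}w+P(z)\le-c|z|^d$. This forces
$$w=bz^d+o(|z|^d)\quad\text{for some }b,\qquad P+\operatorname{Re}(bz^d)\le-c|z|^d.$$
Then $W=\{\operatorname{Re}(w-bz^d)<c|z|^d\}$ is contained in $M_P$ and meets $C$. This again contradicts (4.2) and $(\dagger)$.

So $C$ is closed in $\mathbb C^2$. On $C\cap\{\nu=s\}$ we have $|w^2+s^2|\lesssim s\delta$, by (4.7). Indeed, the left side equals $2s|\operatorname{Re}w|$ if $|w|=s$, and it is at most $2s|z|^d$ if $|z|^d=s$. By (4.6) and the maximum principle,
$$|f|\,|w^2+s^2|^n\lesssim s^n\quad\text{on }C\cap\{\nu\le s\}.$$
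Letting $s\to\infty$ gives $f\equiv0$. ∎

**Proposition 4.2.** *Let $\beta_j$ be a blow-up of $N$ with limit $P$, and let $Y$ be a connected complex surface. Let $f_j$ be injective holomorphic maps from open subsets of $Y$ into $N$, defined on any given compact set for large $j$. Assume:*

1. *$\beta_j^{-1}f_j(b_0)\to y_*$ for some $b_0\in Y$.*
2. *Each point of $Y$ has a local coordinate $\kappa$, a neighbourhood $W$ and an $\varepsilon>0$ such that, for large $j$, the map $\kappa\circ f_j^{-1}$ is an $\varepsilon$-chart at every point of $f_j(W)$.*

*Then a subsequence of $F_j=\beta_j^{-1}\circ f_j$ is eventually defined on each compact set, and converges locally uniformly to an injective holomorphic map $F:Y\to M_P$.*

*Proof.* Suppose that $b\in W$ and that $F_j(b)\to y\in M_P$ along a subsequence. Then $\kappa f_j^{-1}$ is eventually an $\varepsilon/2$-chart at $\beta_j(y)$.

The maps $g_j=\kappa f_j^{-1}\beta_jS_y$ are eventually defined, and bounded by $1$, on a ball about $y_*$. This ball can be chosen relatively compact in $M_{P_y}$, with radius depending only on $\varepsilon$ and $m$. We have $g_j(y_*)\to\kappa(b)$. Proposition 4.1 bounds $|\det g_j'(y_*)|$ below, independently of $b$ and $y$.

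By the quantitative inverse function theorem, $g_j^{-1}$ is defined on a ball about $\kappa(b)$ whose radius is independent of $b$ and $y$. On this ball a subsequence of $F_j=S_yg_j^{-1}\kappa$ converges to a locally biholomorphic map into $M_P$.

Starting from $b_0$, finitely many such steps cover any compact set. A diagonal argument and Hurwitz's theorem finish the proof. ∎

## 5. Biholomorphisms between models

For subharmonic polynomials the equivalence statement below is due to Oeljeklaus [Oe]. Related computations for homogeneous models appear in [BP1, Kol]. We need the result without subharmonicity.

**Proposition 5.1.** *Let $P,Q$ be reduced, let $M_P$ be hyperbolic, and let $\Phi:M_P\to M_Q$ be biholomorphic. Then $P\sim Q$. If $P$ is not circular, then $\Phi$ is triangular.*

*Proof.* Let $\mathfrak g$ be the Lie algebra of $\operatorname{Aut}(M_P)$. It contains $T=i\partial_w$. For $Y=a\partial_z+b\partial_w$ put $f_Y=2aP_z+b$. If $a,b$ depend only on $z$, then $f_Y\equiv0$ implies $Y=0$, because $P_z$ is not holomorphic.

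*Step 1: every $Y\in\mathfrak g$ is polynomial in $w$, with entire coefficients.* The operator $\operatorname{ad}T$ acts as $i\partial_w$ on the finite-dimensional space $\mathfrak g$. So $Y$ is a finite sum
$$Y=\sum e^{\lambda w}w^kY_{\lambda,k},$$
where the coefficients of $Y_{\lambda,k}$ are entire functions of $z$. Thus $Y$ extends to $\mathbb C^2$. Being complete on $M_P$, it is tangent to the boundary:
$$\operatorname{Re}f_Y=0\quad\text{for }w=-P(z)+iv,\ v\in\mathbb R.\tag{5.1}$$

Suppose that some $\lambda\ne0$ occurs. Let $k$ be the highest power of $w$ occurring with $\lambda$ or $-\bar\lambda$. Interchanging these two if necessary, we have $f:=f_{Y_{\lambda,k}}\not\equiv0$. Take the coefficient of $v^ke^{i\lambda v}$ in (5.1), and replace $\bar z$ by an independent variable $\zeta$. We get
$$e^{-2\lambda P(z,\zeta)}f(z,\zeta)=A(\zeta)P_\zeta(z,\zeta)+B(\zeta),$$
with $A,B$ entire and $f$ polynomial in $\zeta$.

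Choose $z_1,z_2,z_3$ such that $f(z_i,\cdot)\not\equiv0$ and the polynomials $p_i=P_\zeta(z_i,\cdot)$ are distinct. Eliminating $A$ and $B$ gives
$$\sum_{\rm cyclic}(p_2-p_3)\,f(z_1,\cdot)\,e^{-2\lambda P(z_1,\cdot)}=0.$$
This is impossible: exponentials of polynomials with nonconstant differences are linearly independent over $\mathbb C[\zeta]$. This proves Step 1. In particular, $\operatorname{ad}T$ is nilpotent.

*Step 2: fields $Y=a(z)\partial_z+(\lambda w+b(z))\partial_w\in\mathfrak g$ with $\lambda$ real.* Tangency means $\operatorname{Re}(2aP_z+b)=\lambda P$. With $L=P_{z\bar z}$ this gives
$$(aL)_z+(\bar aL)_{\bar z}=\lambda L.$$
Replace $\bar z$ by a generic constant $\zeta$. Then $aL(\cdot,\zeta)$ is a polynomial of degree at most $\deg L(\cdot,\zeta)+1$, so $a$ is affine. Write $x=\operatorname{Re}z$. There are three cases.

* If $a=0$, then $Y\in\mathbb RT$.
* If $a$ is a nonzero constant, then $\lambda=0$ and $L$ is invariant in the direction $a$. After a triangular change, $P=p(x)$ and $Y\in\operatorname{span}_{\mathbb R}(T,i\partial_z)$.
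* Otherwise, after a triangular change, $a=\alpha z$ and $P$ is reduced. Each monomial $z^j\bar z^k$ of $P$ satisfies $\alpha j+\bar\alpha k=\lambda$. If $\lambda\ne0$, then $P$ is homogeneous. If $\lambda=0$, then $P=p(|z|^2)$ and $Y\in\operatorname{span}_{\mathbb R}(T,iz\partial_z)$.

Steps 1 and 2 apply to $Q$ as well. In Steps 3–5 assume that $P$ is not circular. Then $d=\deg P\ge3$, since $M_{-|z|^2}$ is not hyperbolic.

*Step 3: every field of degree one in $w$ has the form treated in Step 2.* Let $Y=wY_1+Y_0$, so that $iY_1=[T,Y]\in\mathfrak g$. Suppose $Y_1\notin\mathbb R\partial_w$. By Step 2 we may assume one of the following, with $c\neq0$ and $c'$ real:
$$P=p(|z|^2),\ \ f_{Y_1}=c|z|^2p'(|z|^2)+c';\qquad\text{or}\qquad P=p(x),\ \ f_{Y_1}=cp'(x)+c'.$$
Write $Y_0=a\partial_z+b\partial_w$. Equation (5.1) at $v=0$ reads $Pf_{Y_1}=\operatorname{Re}(2aP_z+b)$.

In the first case $z^d\bar z^d$ occurs on the left but not on the right. In the second case, the coefficients of $z^n\bar z^{d-1}$ with $n>d$ show that $a$ is a polynomial of degree at most $d$. In degree $2d-1$ we then get
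$$c''x^{2d-1}=x^{d-1}\operatorname{Re}(\alpha z^d)+\operatorname{Re}(\beta z^{2d-1}),\qquad c''\ne0.$$
No nonzero homogeneous harmonic polynomial is divisible by $x^2$. So $\beta=0$, and then $x^d$ is harmonic, which is absurd.

*Step 4: no field has degree at least two in $w$.* Otherwise, applying $\operatorname{ad}T$, we find a field $Y$ of degree exactly two. By Steps 2 and 3 applied to $[T,Y]$, we may assume that $P$ is reduced and homogeneous, and that $Y$ has leading term $iw^2\partial_w$.

The weighted homogeneous component of $Y$ containing this term is also tangent. It has the form
$$iw^2\partial_w+w(\alpha z\partial_z+\beta z^d\partial_w)+\alpha'z^{d+1}\partial_z+\beta'z^{2d}\partial_w.$$
With $f_1=2\alpha zP_z+\beta z^d$, equation (5.1) becomes
$$\operatorname{Im}f_1=2P,\qquad P\operatorname{Re}f_1=\operatorname{Re}(2\alpha'z^{d+1}P_z+\beta'z^{2d}).$$
The first equation gives $\beta=0$, and $\alpha j-\bar\alpha k=2i$ for each monomial $z^j\bar z^k$ of $P$. Some monomial has $j\ne k$, because $P$ is not circular and $M_{-|z|^d}$ is not hyperbolic. Hence $\alpha=2i/d$.

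Let $J$ be the degree of $P$ in $z$ alone, so that $d/2<J<d$. The left side of the second equation has degree exactly $2J$ in $z$. The right side is zero, or has degree $d+J$ or $2d$ in $z$. This is a contradiction.

*Step 5: $\Phi$ is triangular.* By Steps 3 and 4, the field $T'=\Phi^*(i\partial_w)$ has the form treated in Step 2. So $[T,T']=\lambda T$. Step 1 for $Q$ shows that $\operatorname{ad}T'$ is nilpotent, whence $\lambda=0$.

Suppose that $T'\notin\mathbb RT$. Apply Step 2 to $T'$ and to $\Phi_*T$. After triangular changes, each of $P,Q$ is a polynomial in $x$ or in $|z|^2$. Use the coordinate $\xi=z$ in the first case and $\xi=\log z$ in the second. In the second case we omit $\{z=0\}$, which is exactly the set where the two fields are dependent over $\mathbb C$.

The map $\Phi$ preserves $\operatorname{span}_{\mathbb R}(i\partial_\xi,i\partial_w)$, so its Jacobian matrix in these coordinates is constant and real. It therefore induces an affine equivalence between the images of the two domains in the $(\operatorname{Re}\xi,\operatorname{Re}w)$-plane.

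Each image is bounded by the graph of $-p(t)$ with $\deg p\ge2$, or of $-p(e^{2t})$ with $\deg p\geq1$. Such a graph has an end without an asymptote, and along every such end its tangent tends to the vertical. So the affine map preserves the vertical direction. This means $T'\in\mathbb RT$, a contradiction.

Thus $\Phi=(f(z),\lambda w+q(z))$, with $f,q$ entire and $\lambda$ real. Since left half-planes go into left half-planes, $\lambda>0$. Any two left half-planes intersect, so $f$ is injective, hence affine. Finally $\operatorname{Re}q+Q\circ f=\lambda P$, so $q$ is a polynomial.

If $Q$ is not circular, apply this argument to $\Phi^{-1}$. If both $P$ and $Q$ are circular, then $P\sim Q$ by [T1]. ∎

## 6. Convergence to a model

We begin the proof of Theorem A. The converse assertion follows from Lemma 3.1, using the automorphisms $\Lambda_t$.

Suppose first that $\langle H\rangle\ge0$. Apply Lemma 3.2 to the blow-up $\Lambda_{t_j}$ with $t_j=\nu(\varphi_j(p))$. It shows that
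$$\varphi_j(B_D(p,R))\ \text{ shrinks to }p_\infty\ \text{ for every }R.\tag{6.1}$$
It also shows that, for each large $j$, the metric $K_D$ is bounded below on this set by a Hermitian norm. So $D$ is hyperbolic in all cases.

Let $\beta_j$ and $P$ be given by (2.3) for $x_j=\varphi_j(p)$. Automorphisms are isometries, and small Kobayashi balls lie in coordinate balls. So Proposition 4.2 applies with $Y=N=D$ and $f_j=\varphi_j$. Along a subsequence,
$$F_j=\beta_j^{-1}\varphi_j\to F:D\to M_P,$$
with $F$ injective. The inverses $G_j=\varphi_j^{-1}\beta_j$ are eventually defined on each compact subset of $M_P$. They converge to $F^{-1}$ on $F(D)$.

**Proposition 6.1.** *The map $F$ is onto $M_P$. If $\langle H\rangle<0$, then moreover $P\sim H$ and $H$ is admissible.*

*Proof when $\langle H\rangle\ge0$.* Let $W\Subset M_P$ be a domain containing $y_*$. By (2.2), $G_j(W)\subset B_D(p,R)$ for some $R$ and all large $j$. By (6.1), one fixed $\varphi_k$ maps this ball into a relatively compact part of $U$.

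By the theorems of Vitali and Hurwitz, $\varphi_kG_j$ converges on $W$ to an injective map into $\overline D\cap U$. This map is open, so it takes values in $D$. Hence $G_j\to G:M_P\to D$, and $F\circ G=\mathrm{id}$.

*Proof when $\langle H\rangle<0$.* Choose a polynomial $q$ with $\operatorname{Re}q=-H$ on $|z|=1$ and $q(0)=-\langle H\rangle$. Put $u=w-q(z)$ and
$$\Pi=\{|z|<1,\ -C<\operatorname{Re}u<\langle H\rangle/2,\ |\operatorname{Im}u|<1\}.$$
For large $C$, the domain $\Pi$ contains the origin. Moreover the Hartogs figure
$$K=\overline\Pi\cap\big(\{|z|=1\}\cup\{\operatorname{Re}u=-C\}\big)$$
lies in $M_H$. After a fixed dilation of the chart, $\overline\Pi\subset U$ and $K\subset D$. The set $D\cap\Pi$ is connected, as one sees by decreasing $\operatorname{Re}u$.

Functions holomorphic near $K$ extend to $\Pi$ without increase of the supremum norm. Since $\varphi_j=\beta_jF_j\to p_\infty$ uniformly near $K$, the maps $\varphi_j$ extend to maps $\Pi\to U$. By connectedness, these agree with the original maps on $D\cap\Pi$. They send $\partial D\cap\Pi$ into $\partial D$, because $\varphi_j$ is a homeomorphism of $D$.

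The extensions of $F_j$ converge on $\Pi$ to an extension of $F$. Its Jacobian has no zeros, since $1/\det F'$ extends too. By (2.3), $F(\partial D\cap\Pi)\subset\partial M_P$.

So $M_P$ has type $m$ and model $H$ at $F(p_\infty)$. As $\deg P\le m$, this gives $P\sim H$. After a triangular change, $P=H$ and $F(p_\infty)=0$. Then $F(D)$ contains all points of $M_H$ near $0$.

Suppose that $H+\operatorname{Re}(cz^m)\le0$. For small $\eta>0$, the entire curve $\zeta\mapsto(\zeta,c\zeta^m-\eta)$ lies in $M_H$, and its value at $0$ lies in $F(D)$. Composing with $G_j$ gives discs in $D$ of arbitrarily large radius. Their centres converge in $D$, and their derivatives at $0$ have a nonzero limit. This contradicts hyperbolicity. Hence $H$ is admissible.

The maps $F\circ G_j$ take values in $F(D)\subset M_H$, and they converge to the identity on $F(D)$. By Lemma 3.1 and chains of discs, they are locally bounded on $M_H$. So they converge to the identity on all of $M_H$. Each point of $M_H$ therefore lies in their image for large $j$, and $F(D)=M_H$. ∎

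This proves Theorem A when $\langle H\rangle<0$.

## 7. Identification of the model

Now let $\langle H\rangle\ge0$. We have a biholomorphism $F:D\to M_P$ with $\deg P\le m$, and we must show that $P\sim H$. We study
$$\Theta(w)=\delta_P(F(0,w)),\qquad J(w)=\det F'(0,w),\qquad w=is-t,\quad t>0.$$

### 7.1. Rescaling $F$

Let $w_j=is_j-t_j\to0$. Suppose that the maps $\gamma_j(z,w)=(t_j^{1/m}z,\ is_j+t_jw)$ form a blow-up of $D$ with limit $Q$, where $Q^{\rm top}=H$. For $s_j=0$ this holds with $Q=H$. Put $y_j=F(0,w_j)$, and pass to a subsequence with $P_{y_j}\to Q'$.

**Lemma 7.1.** *A subsequence of $\Phi_j=S_{y_j}^{-1}F\gamma_j$ converges to a biholomorphism $\Phi:M_Q\to M_{Q'}$ fixing $y_*$.*

*Proof.* The maps $S_{y_j}$ form a blow-up of the hyperbolic surface $M_P$. By Lemma 3.2, small Kobayashi balls about $\gamma_j(b)$ lie in the $\gamma_j$-images of small Euclidean balls. This holds locally uniformly in $b\in M_Q$, for large $j$. So Proposition 4.2 applies to $f_j=F\gamma_j$, and it gives an injective limit $\Phi$.

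By Lemma 3.2 and (2.2), the inverses $\Phi_j^{-1}$ are eventually defined and bounded on compact subsets of $M_{Q'}$. They converge to an injective map into $\overline{M_Q}$, hence into $M_Q$. Thus $\Phi$ is onto. ∎

With convergence of all derivatives, locally on $\operatorname{Re}w<0$, we obtain
$$\frac{\Theta(is_j+t_jw)}{\Theta(w_j)}\to\delta_{Q'}(\Phi(0,w)),\qquad\frac{t_j^{1+1/m}J(is_j+t_jw)}{\tau(y_j)\Theta(w_j)}\to\det\Phi'(0,w).\tag{7.1}$$

Proposition 5.1 gives $Q'\sim Q$. In particular $\deg Q'=m$, so $\deg P=m$ and $P^{\rm top}\sim H$. If $P$ is conical, then $P\sim H$ and we are done.

**Assume from now on that $P$ is not conical.** By Lemma 2.1(b),
$$\Theta(w_j)\to\infty\quad\text{whenever }Q=H.\tag{7.2}$$

If $\Phi$ is triangular, the first limit in (7.1) is $-\operatorname{Re}w$. So if $H$ is not circular, then $\Theta(-t/2)/\Theta(-t)\to1/2$ as $t\to0$. This contradicts (7.2).

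We may therefore assume that $H=|z|^m$ with $m=2n$. Here $n\ge2$, since reduced polynomials of degree two are conical. After a translation in $z$ and removal of harmonic terms, we may also assume that $P$ has no term $z^n\bar z^{n-1}$.

### 7.2. The critical approach region

Let $e_k\in\{1,2,\dots,\infty\}$ be the order of vanishing at $s=0$ of the term $a_k$ in (1.1). Put
$$\mu=\min_{2\le k<m}\frac{m\,e_k}{m-k}>1,\qquad\mu'=\min(\mu,3),\qquad\mathcal R_\lambda=\{is-t:t>0,\ t\ge|s|^\lambda\}.$$

Let $w_j\to0$ in $\mathcal R_{\mu'}$. Then $|s_j|\le t_j^{1/3}=o(t_j^{1/m})$. By (1.1), a subsequence of $\gamma_j$ is a blow-up with limit
$$Q=|z|^m+\lim_j\sum_{k<m}t_j^{k/m-1}a_k(z,s_j).\tag{7.3}$$
This $Q$ has no terms of degree $m-1$. So either $Q=H$, or $Q$ is not conical. Two situations matter.

* If $w_j\in\mathcal R_\lambda$ with $\lambda<\mu'$, then $Q=H$. Hence $\Theta(w_j)\to\infty$.
* If $\mu\le3$ and $t_j/|s_j|^\mu\to1$, then $Q\neq H$, so $Q$ and $Q'$ are not conical. Hence $\Theta(w_j)\asymp1$, by Lemma 2.1(a) and (c).

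In every case, $\Phi$ is triangular, or it is an automorphism of $M_H$ followed by a triangular map. Automorphisms of $M_H$ act on the half-plane $\{z=0\}$ by Möbius maps. So the first limit in (7.1) has the form
$$\frac{|\operatorname{Re}w|}{|\alpha w+i\beta|^2},\qquad\alpha,\beta\in\mathbb R,\quad\alpha^2+\beta^2=1.\tag{7.4}$$

Put $\sigma=-\log t$ and $\eta=\partial\log\Theta/\partial\log t$. Differentiating (7.4) shows that $\eta(w_j)\to\beta^2-\alpha^2$. Since the sequence was arbitrary, it also shows that
$$|\eta|\le1+o(1),\qquad\partial_\sigma\eta=1-\eta^2+o(1)\qquad(w\to0\text{ in }\mathcal R_{\mu'}).\tag{7.5}$$

**Lemma 7.2.** *We have $\Theta(-t)=t^{-1+o(1)}$ as $t\to0$, and $\mu=2$.*

*Proof.* Consider the line $s=0$. Suppose that $\eta\ge-1+\epsilon$ at arbitrarily large $\sigma$, for some $\epsilon>0$. Then (7.5) forces $\eta\to1$, so $\Theta\to0$, contrary to (7.2). Hence $\eta\to-1$, which gives the first assertion.

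It also gives $\beta=0$ in every limit along this line. Therefore
$$\Theta(tw)/\Theta(-t)\to|\operatorname{Re}w|/|w|^2.$$
Evaluate this, and its derivative, at $w=\pm i-1$. At the point $is-|s|$ we get $\Theta=|s|^{-1+o(1)}$ and $\eta=o(1)$.

Fix $1<\lambda<\mu'$ and decrease $t$ from $|s|$ to $|s|^\lambda$. Let $\epsilon>0$ and let $s$ be small. By (7.5), $\eta$ reaches $1-\epsilon$ within a bounded $\sigma$-interval, and then stays at least $1-\epsilon$. Integration gives
$$\Theta(is-|s|^\lambda)=|s|^{\lambda-2+o(1)}.$$
The left side tends to infinity, so $\lambda\le2$. As $\lambda<\mu'$ was arbitrary, $\mu=\mu'\le2$.

Now $\Theta(is-|s|^\mu)\asymp1$. Integrating $|\eta|\le1+o(1)$ between $t=|s|^\lambda$ and $t=|s|^\mu$ gives $2-\lambda\le\mu-\lambda$. So $\mu=2$. ∎

The equation $me_k=2(m-k)$ forces $e_k=1$ and $k=n$. Put $A(z)=\partial_sa_n(z,0)$, a reduced homogeneous polynomial of degree $n$.

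The circle $t=|w|^2$ lies in $\mathcal R_2\cup\{0\}$, and on it $t/s^2\to1$ as $w\to0$. Along its half $\pm s>0$, the limit (7.3) is
$$Q_\pm=|z|^m\pm A(z).$$

### 7.3. A contradiction from the argument of the Jacobian

Let $w_j\to0$ along one half of this circle. Then $\Phi$ is triangular, with first component $az+b$. By (7.1), $J(w_j)/|J(w_j)|\to a/|a|$.

The numbers $\Theta(w_j)$ and $\tau(y_j)$ are bounded above and below. By (2.1), the $z$-coordinates of $y_j$ are bounded. Passing to limits, we find that
$$P(a'z+b')-\lambda'Q_\pm(z)\quad\text{is harmonic},$$
for some $b'\in\mathbb C$, some $\lambda'>0$ and some positive multiple $a'$ of $a$. The coefficient of $z^n\bar z^{n-1}$ gives $b'=0$.

Fix a monomial $z^{k_1}\bar z^{k_2}$ of $A$, and put $l=k_1-k_2$. Then $|l|\le n-2$. Comparing the coefficients of this monomial gives
$$(J/|J|)^l\to\pm c_0\quad\text{along the half }\pm s>0,$$
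for one fixed unimodular constant $c_0$. In particular $l\ne0$. So any continuous branch of $\arg J$ has limits $\theta_\pm$ along the two halves, and
$$e^{il(\theta_+-\theta_-)}=-1.\tag{7.6}$$

We now compute $\theta_+-\theta_-$ in another way. By (7.1) and Lemma 2.1,
$$|J|\asymp(\Theta/t)^{1+1/m},\qquad|J'/J|\lesssim1/t\qquad\text{in }\mathcal R_2\text{ near }0.\tag{7.7}$$

Put $\omega=1/w$. The region $t\ge|w|^2$ near $0$ becomes $\{\operatorname{Re}\omega\le-1,\ |\omega|\ge R\}$, which is simply connected. On it choose a branch $u=\log J(1/\omega)$. By (7.7), $|u'|\lesssim1/|\operatorname{Re}\omega|$, and hence $u=O(\log|\omega|)$.

Choose real $c,c'$ such that
$$v=\operatorname{Im}\big(u-c\log(-\omega)\big)-c'$$
tends to $0$ along both ends of the line $\operatorname{Re}\omega=-1$. Then $|\theta_+-\theta_-|=\pi|c|$.

By the Phragmén–Lindelöf principle, the harmonic function $v$ is bounded and tends to $0$ at infinity. The interior gradient estimate gives $u'-c/\omega=o(1/|\omega|)$ on the negative real axis. Thus $|J(-t)|=t^{-c+o(1)}$.

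By (7.7) and Lemma 7.2, $c=2+2/m=2+1/n$. Now (7.6) reads $e^{\pm i\pi l/n}=-1$. This is impossible, because $|l|\le n-2$.

So $P$ is conical, $P\sim H$, and Theorem A is proved. ∎

## 8. Proofs of the corollaries

*Proof of Corollary B.* If $H$ is circular, we get case 1 or case 2.

Otherwise every field in $\mathfrak g$ has the form treated in Step 2 of Proposition 5.1. The Euler field $E=\frac1mz\partial_z+w\partial_w$ has $\lambda=1$. By Step 2, the fields with $\lambda=0$ are the real multiples of $T$, unless $H\sim\pm(\operatorname{Re}z)^m$. In that case they form $\operatorname{span}_{\mathbb R}(T,i\partial_z)$. The minus sign can be removed if $m$ is odd, and it is not admissible if $m$ is even. This gives case 3.

In the remaining case $\mathfrak g=\operatorname{span}_{\mathbb R}(T,E)$ with $[T,E]=T$, which is case 4.

The domains $M_{P_1(\operatorname{Re}z)}$ and $M_{P_2(|z|^2)}$ admit two-dimensional abelian groups of automorphisms. So they cannot occur when $\dim\operatorname{Aut}(D)=2$. ∎

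*Proof of Corollary C.* Since the action is proper, some orbit accumulates at $\partial D$. Theorem A gives a biholomorphism $G:M_H\to D$. Suppose that $H$ is not circular.

Let $\varrho$ be a global defining function of $D$, and put $x_t=G(0,-t)$. These points form an orbit of the automorphisms $G\Lambda_tG^{-1}$, and $\varrho(x_t)\to0$ as $t\to\infty$.

Given $t_j\to\infty$, pass to a subsequence along which $x_{t_j}$ converges to a boundary point. Scale along $x_{t_j}$ as in (2.3). By Proposition 6.1, a subsequence of $\beta_j^{-1}G\Lambda_{t_j}$ converges to a biholomorphism $\Phi:M_H\to M_P$ fixing $y_*$. By Proposition 5.1, $\Phi$ is triangular. Hence (2.3) gives
$$\varrho(x_{2t_j})/\varrho(x_{t_j})\to\delta_P(\Phi(0,-2))=2.$$
So $\varrho(x_{2t})/\varrho(x_t)\to2$ as $t\to\infty$. This contradicts $\varrho(x_t)\to0$. Thus $H$ is circular, and $D\simeq E_n$. ∎
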